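\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ssm}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of Hyperbolicity for the Grand Arc Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bar-Natan and Verberne determined which infinite-type surfaces with a finite grand splitting have a connected, infinite-diameter, hyperbolic grand arc graph. We give a short proof of their theorem, including the uniform hyperbolicity constant. Connectivity and hyperbolicity follow from a betweenness relation on arcs. Infinite diameter and the converse direction follow from two inequalities about twisting around a curve. The proof needs no infinite unicorn paths, no pseudo-Anosov maps, and no theorem about arc or curve graphs of finite-type surfaces.
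\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma$ is a surface of infinite type which is connected, orientable and without boundary. Its maximal ends, in the sense of Mann and Rafi \cite{MR}, are divided into points and Cantor sets by the \textit{grand splitting} $\calS(\Sigma)$. An arc running from one of these pieces to another is called \textit{grand}, and the \textit{grand arc graph} $\calG(\Sigma)$ records which grand arcs can be made disjoint. Bar-Natan and Verberne introduced this graph as a substitute for the curve graph. Our purpose is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{BV}}]\label{thm:main}
Suppose that $\calS(\Sigma)$ is finite and that $\Sigma$ is not the once-punctured Cantor tree. The following are equivalent:
\begin{itemize}
\item[(1)] $\calG(\Sigma)$ is nonempty, connected, of infinite diameter, and $\delta$-hyperbolic for some $\delta$;
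\item[(2)] $|\calS(\Sigma)|\ge 3$.
\end{itemize}
A single value of $\delta$ works for all surfaces satisfying \textup{(2)}.
\end{theorem}

The proof rests on two ideas. The first is to say that a grand arc lies \textit{between} $\alpha$ and $\beta$ if all of its intersections with $\alpha$ come before all of its intersections with $\beta$. This makes sense even when there are infinitely many intersections. The arcs between $\alpha$ and $\beta$ span a connected subgraph, and one surgery shows that these subgraphs form slim triangles.

The second is to call a set of geodesic grand arcs \textit{small} if there is a simple closed geodesic on which it does not accumulate. We show that the $1$-neighborhood of a small set is small, while an orbit of the group generated by Dehn twists is not. This gives infinite diameter. Applied on one side of a separating curve, it also rules out hyperbolicity when $|\calS(\Sigma)|=2$.

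Besides basic surface topology and the existence of geodesic representatives, we quote only two general facts about metric spaces: the Morse lemma and the guessing geodesics lemma.

\subsection{Prior results}

\subsubsection{Relationship to unicorn paths}
The proof of hyperbolicity in \cite{BV} follows Fanoni--Ghaswala--McLeay \cite{FGM}, who extended the unicorn paths of Hensel--Przytycki--Webb \cite{HPW} to arcs that meet infinitely often. The unicorns of two such arcs need not span a connected subgraph. One therefore follows infinite sequences of unicorns out of a finite-type subsurface, passes to a neighborhood, and separates cases according to the ends that the arcs share. Betweenness makes these steps unnecessary.

The surgery we use is still that of Hatcher \cite{Hat} and \cite{HPW}, and Lemma~\ref{lem:slim} is modelled on the slim triangle lemma of \cite{HPW}. An auxiliary arc running to a third end already appears in \cite{FGM, BV}. Auxiliary arcs with chosen endpoints are also used for finite-type surfaces by Aramayona--de Pool--Fern\'andez \cite{APF} and Kopreski \cite{Kop}. More recently, Abbott--Bar-Natan--Vadnere \cite{ABV} have used bicorn arcs to study the boundary of $\calG(\Sigma)$, taking Theorem~\ref{thm:main} as their starting point.

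\subsubsection{Relationship to subsurface projections}
In \cite{BV}, lower bounds on distance come from projecting to finite-type witness subsurfaces and applying the theorems of Masur--Minsky \cite{MM1} and Masur--Schleimer \cite{MS}. We use only the twisting of an arc around a curve, an elementary form of the annular projections of \cite{MM2}. Our argument with small sets is related to the Kobayashi--Luo proof that the curve graph is unbounded (see \cite{MM1}), with a changing closed curve in place of a fixed filling lamination. It is also related to Bavard's inductive construction of distant rays \cite{Bav}. Our obstruction to hyperbolicity is a version of the disjoint witness principle of \cite{MS}, which is used in \cite{BV} as well. The once-punctured Cantor tree has to be excluded because its grand arc graph is the ray graph, which is hyperbolic \cite{Bav}.

\subsection{Outline of paper}
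Section~\ref{sec:arcs} fixes conventions. Section~\ref{sec:twists} treats twisting and small sets. Section~\ref{sec:conn} proves that the grand arc graph has infinite diameter and is connected. Section~\ref{sec:hyp} decides when it is hyperbolic and completes the proof of Theorem~\ref{thm:main}. A reader interested only in uniform hyperbolicity needs just Sections~\ref{sub:geod}, \ref{sub:conn} and~\ref{sub:hyp}.

\section{Grand Arcs and Separating Curves}\label{sec:arcs}

This section collects the definitions and the standard facts that we use.

\subsection{Ends, colors, and curves}
The space of ends $E(\Sigma)$ is compact, metrizable and totally disconnected. Mann and Rafi define a preorder on it and show that each equivalence class of maximal ends is finite or a Cantor set \cite[Proposition 4.7]{MR}. The elements of $\calS(\Sigma)$ are the Cantor classes and the individual points of the finite classes. We assume from now on that $\calS(\Sigma)=\{E_1,\dots,E_n\}$ is finite, and we say that the ends in $E_i$ have \textit{color} $i$. All we need to know is that the $E_i$ are disjoint and that each is a point or a Cantor set. The \textit{once-punctured Cantor tree} is the planar surface whose ends form a Cantor set together with one isolated point.

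A \textit{curve} is a simple closed curve which bounds neither a disk nor a once-punctured disk. Two curves or arcs \textit{cross} if they cannot be made disjoint by isotopy. We use two familiar consequences of the classification of surfaces \cite{R}, \cite[Section 1.3]{FM}. First, if two curves do not cross, then some third curve crosses both. Second, every partition of the ends into two nonempty clopen sets is induced by a separating circle. The next lemma says when this circle can be taken to be a curve.

\begin{lemma}\label{lem:separate}
Let $F,F'$ be disjoint nonempty closed sets of ends of an infinite-type surface $Y$. Some curve separates $F$ from $F'$, unless $Y$ is planar, $E(Y)=F\cup F'$, and one of $F,F'$ is a point. In particular, any two distinct ends of $Y$ are separated by a curve.
\end{lemma}

\begin{proof}
Take a circle separating $F$ from $F'$. If it is not a curve, we may assume that it bounds a once-punctured disk $D$ whose puncture $p$ is the only point of $F$. If $Y$ has genus, join $D$ by a band to a disjoint one-holed torus and take the boundary of the result. If $Y$ is planar, it has infinitely many ends, and by hypothesis one of them lies outside $F\cup F'$. Choose a clopen neighborhood $U$ of that end which misses $F'$ and at least two ends other than $p$. A circle cutting off $\{p\}\cup U$ has at least two ends on each side, so it is a curve.
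\end{proof}

\subsection{Arcs and geodesics}\label{sub:geod}
An \textit{arc} is a properly embedded line in $\Sigma$, which we take to be piecewise smooth. A point $p$ on an oriented arc $x$ divides it into two \textit{tails}, $x_{\le p}$ and $x_{\ge p}$, and each tail converges to an end. If an end $e$ is not an end of $x$, then any ray converging to $e$ is eventually disjoint from $x$.

\begin{definition}[\cite{BV}]
An arc is \textit{grand} if both of its ends are colored and their colors differ. The graph $\calG(\Sigma)$ has the isotopy classes of grand arcs as vertices, and two vertices span an edge of length one when they have disjoint representatives.
\end{definition}

We write $d$ for the distance in $\calG(\Sigma)$, and $N_r(X)$ for the set of vertices at distance at most $r$ from $X$. The following observation justifies all of our surgeries.

\begin{remark}\label{rem:push}
If the intersection of two grand arcs $x$ and $y$ consists of one or two common tails, then $d(x,y)\le1$. Indeed, we can push each of these tails of $y$ off $x$, to the side from which $y$ arrives at it.
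\end{remark}

Fix a complete hyperbolic metric on $\Sigma$ of the first kind, meaning that the limit set is all of $\partial\HH^2$. One is obtained by gluing pairs of pants whose cuffs have length one or are cusps.

\begin{fact}\label{fact:geod}
Every grand arc is ambient isotopic to a unique geodesic arc \cite[Lemma A.0.1]{BW}. Every lift of a homeomorphism of $\Sigma$ extends to a homeomorphism of $\HH^2\cup\partial\HH^2$, and a homeomorphism isotopic to the identity has a lift fixing $\partial\HH^2$ pointwise \cite[Sections 3 and 4]{CC}.
\end{fact}

Thus the lifts of a grand arc have the same endpoints as the lifts of its geodesic, just as for curves. Disjoint lifts have unlinked endpoints, so adjacent vertices have disjoint geodesics. Mapping classes act on geodesics through their endpoints and preserve the number of crossings. We identify each curve, and each vertex of $\calG(\Sigma)$, with its geodesic.

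\section{Dehn Twists and Small Sets}\label{sec:twists}

The aim of this section is Proposition~\ref{prop:small}, which we will use both for infinite diameter and for the failure of hyperbolicity. We assume that $n\ge2$.

\subsection{Twisting around a curve}
Let $c$ be a curve of length $\ell$, and let $T_c$ be the Dehn twist about it. Choose upper half-plane coordinates in which the imaginary axis $\tilde c$ is a lift of $c$, with deck transformation $g(z)=e^{\ell}z$. For a geodesic $L\subset\HH^2$ with endpoints $s,t$, let
\[
w(L)=\bigl|\log|s/t|\bigr|\in[0,\infty]
\]
be the length of its projection to $\tilde c$. If $x$ is a curve or a vertex, let $w_c(x)$ be the supremum of $w(L)$ over the lifts $L$ of $x$. This quantity changes slowly under disjointness and grows under twisting.

\begin{lemma}\label{lem:twist}
Let $x$ and $y$ be curves or vertices, and suppose that $x$ crosses $c$.
\begin{itemize}
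\item[(1)] If $y$ does not cross $x$, then $w_c(y)\le w_c(x)+\ell<\infty$.
\item[(2)] For every $k\in\ZZ$, we have $w_c(T_c^kx)\ge(|k|-2)\ell-w_c(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L$ be a lift of $x$ with endpoints $s<0<t$.

(1) The translates $g^jL$ cut $\HH^2$ into closed strips, and each lift of $y$ lies in one of them. After applying a power of $g$, which preserves $w$, its endpoints lie in $[e^\ell s,s]\cup[t,e^\ell t]$. Hence $w_c(y)\le w(L)+\ell$. Taking $y=x$ shows that $w_c(x)$ is finite.

(2) Let $T_c$ be supported in a thin annulus about $c$, and consider the two complementary regions of the preimage of this annulus which lie next to $\tilde c$. Let $\tau$ be the lift of $T_c$ which is the identity on the left region. It commutes with $g$, and it equals $g^{\pm1}$ on the right region. The left region also borders other lifts of $c$, so $\tau$ fixes a negative real number, and hence each point of its $g$-orbit. It therefore preserves each interval between consecutive points of this orbit, and so $\log|\tau^k(s)|$ is within $\ell$ of $\log|s|$. The same argument for $g^{\mp1}\tau$ on the right shows that $\log\tau^k(t)$ is within $\ell$ of $\log t\pm k\ell$. Since $\tau^k(s)$ and $\tau^k(t)$ are the endpoints of a lift of $T_c^kx$, the inequality follows.
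\end{proof}

For a set $X$ of curves or vertices, let $\Lambda(X)$ be the set of curves whose lifts are limits of lifts of members of $X$. A limit of limits is a limit, so
\begin{equation}\label{eq:closed}
X'\subset\Lambda(X)\ \Longrightarrow\ \Lambda(X')\subset\Lambda(X).
\end{equation}
Also, $w(L_k)\to\infty$ exactly when suitable $\langle g\rangle$-translates of the $L_k$ converge to $\tilde c$. Hence
\begin{equation}\label{eq:width}
c\notin\Lambda(X)\iff w_c\text{ is bounded on }X.
\end{equation}

\subsection{Small sets}
In this subsection, $Y$ is either $\Sigma$ itself or, when $n=2$, an infinite-type component of the complement of a curve separating $E_1$ from $E_2$. In the second case we regard that curve as a puncture of $Y$. In both cases, Lemma~\ref{lem:separate} shows that the two ends of any grand arc are separated in $\Sigma$ by a curve of $Y$.

Let $H$ be the group of mapping classes generated by the Dehn twists about curves of $Y$. It fixes every end of $\Sigma$. We first show that its orbits accumulate on all curves of $Y$.

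\begin{lemma}\label{lem:orbit}
If $x$ is a vertex or a curve of $Y$, then $\Lambda(Hx)$ contains every curve of $Y$.
\end{lemma}

\begin{proof}
Let $\calC$ be the set of curves of $Y$ which cross some member of $Hx$. It is nonempty, and $\calC\subset\Lambda(Hx)$ by Lemma~\ref{lem:twist}(2) and \eqref{eq:width}. Crossing is an open condition on geodesics in $\HH^2$, so a curve of $Y$ which crosses a member of $\calC$ belongs to $\calC$. Any two curves of $Y$ cross each other or a common third curve. Thus $\calC$ contains them all.
\end{proof}

\begin{definition}
A set $X$ of vertices is \textit{small} (in $Y$) if some curve of $Y$ does not belong to $\Lambda(X)$.
\end{definition}

\begin{proposition}\label{prop:small}
If $X$ is small, then so is $N_1(X)$. Consequently, $N_r(X)$ does not contain $H\alpha$ for any $r$ and any vertex $\alpha$.
\end{proposition}

\begin{proof}
The pairs of ends separated by a given curve form an open set, and $\bigcup_{i\ne j}E_i\times E_j$ is compact. So there are finitely many curves $c_1,\dots,c_m$ of $Y$ such that the ends of every grand arc are separated by one of them. Let $Z_i$ consist of the members of $X$ whose ends are separated by $c_i$. Put $X_0=X$ and $X_i=X_{i-1}\cup N_1(Z_i)$, so that $X_m=N_1(X)$.

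Suppose that $X_{i-1}$ is small. Then some curve $c\in Hc_i$ lies outside $\Lambda(X_{i-1})$, since otherwise \eqref{eq:closed} and Lemma~\ref{lem:orbit} would put every curve of $Y$ in $\Lambda(X_{i-1})$. By \eqref{eq:width}, $w_c$ is bounded on $X_{i-1}$, which contains $Z_i$. The curves $c$ and $c_i$ induce the same partition of the ends, so every member of $Z_i$ crosses $c$. By Lemma~\ref{lem:twist}(1), $w_c$ is bounded on $N_1(Z_i)$ as well. Hence $X_i$ is small, and by induction so is $N_1(X)$.

It follows that every $N_r(X)$ is small, whereas $H\alpha$ is not small by Lemma~\ref{lem:orbit}.
\end{proof}

\section{Diameter and Connectivity of the Grand Arc Graph}\label{sec:conn}

Here we show that $\calG(\Sigma)$ has infinite diameter when there are at least two colors, and that it is connected when there are at least three.

\subsection{Infinite diameter}
The first claim is immediate from the previous section.

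\begin{corollary}\label{cor:diam}
If $n\ge2$, then $\calG(\Sigma)$ is nonempty and has infinite diameter.
\end{corollary}

\begin{proof}
Let $\alpha$ be a vertex joining $E_1$ to $E_2$, and take $Y=\Sigma$. For a curve $c$ crossing $\alpha$, Lemma~\ref{lem:twist}(1) gives $w_c(\alpha)<\infty$, so $\{\alpha\}$ is small. By Proposition~\ref{prop:small}, no ball about $\alpha$ contains $H\alpha$.
\end{proof}

\subsection{Betweenness and connectivity}\label{sub:conn}
We now define the subgraphs which will serve as approximate geodesics.

\begin{definition}
Let $A,B\subset\Sigma$. A grand arc $x$, not necessarily geodesic, lies \textit{between} $A$ and $B$ if, for one of its two orientations, every point of $x\cap A$ comes strictly before every point of $x\cap B$. Let $P(A,B)=P(B,A)$ be the full subgraph of $\calG(\Sigma)$ spanned by the isotopy classes of these arcs.
\end{definition}

A grand arc which misses $A$ or $B$ lies between them. Taking parallel copies, we see that $P(\alpha,\beta)$ contains $\alpha$ and $\beta$ for any two vertices $\alpha,\beta$. The next lemma supplies the auxiliary arcs along which we will perform surgery.

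\begin{lemma}\label{lem:aux}
Let $C$ be a grand arc or a union of two disjoint grand arcs. Every colored end $e$ is the initial end of a grand arc $\gamma$ disjoint from $C$. If $C$ is a single arc, the terminal end of $\gamma$ can be any end of another color.
\end{lemma}

\begin{proof}
Every end is the limit of a ray in $\Sigma\ssm C$: for an end of an arc of $C$, run alongside that arc, and for any other end, shorten any ray converging to it. Let $U$ be a component of $\Sigma\ssm C$ containing a ray to $e$. It borders an arc of $C$, so it contains a parallel copy of that arc, and hence a ray to an end colored differently from $e$. Joining the two rays inside $U$ gives $\gamma$.

If $C$ is a single arc, a transverse circle separating its ends meets it an odd number of times. So $C$ is nonseparating, and $U=\Sigma\ssm C$ contains rays to all ends.
\end{proof}

A third color lets us choose $\gamma$ so that surgery along it stops after finitely many steps.

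\begin{proposition}\label{prop:conn}
If $n\ge3$, then $P(\alpha,\beta)$ is connected for all vertices $\alpha,\beta$. In particular, $\calG(\Sigma)$ is connected.
\end{proposition}

\begin{proof}
Let $x$ lie between $\alpha$ and $\beta$, oriented so that its points on $\beta$ precede its points on $\alpha$. We will join $x$ to $\alpha$ inside $P(\alpha,\beta)$. Say that $x$ runs from color $1$ to color $2$. By Lemma~\ref{lem:aux}, there is an arc $\gamma$ from color $3$ to color $1$ which misses $\alpha$, and we may take it transverse to $x$. If $\gamma$ misses $x$, then $x,\gamma,\alpha$ is the required path.

Otherwise, since $x$ has no end of color $3$, there is a first point $p_1$ of $\gamma$ on $x$. Since $\gamma$ has no end of color $2$, it meets $x_{\ge p_1}$ in a finite set. For as long as $\gamma$ meets $x_{>p_i}$, let $p_{i+1}$ be the first point of $\gamma$ on $x_{>p_i}$. This gives finitely many points $p_1,\dots,p_m$, which advance along both arcs, and grand arcs
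\[
x_i=\gamma_{\le p_i}\cup x_{\ge p_i}
\]
from color $3$ to color $2$. Consecutive terms of $x,x_1,\dots,x_m,\gamma$ meet only in one or two common tails, so they are equal or adjacent in $\calG(\Sigma)$ by Remark~\ref{rem:push}. All points of $x_i\cap\alpha$ lie on $x_{\ge p_i}$, and therefore come after all points of $x_i\cap\beta$. Thus $x,x_1,\dots,x_m,\gamma,\alpha$ is a path in $P(\alpha,\beta)$.
\end{proof}

\section{Hyperbolicity and the Grand Splitting}\label{sec:hyp}

It remains to show that hyperbolicity fails with two colors and holds uniformly with three or more. As usual, a hyperbolic graph is required to be connected.

\subsection{Grand arc graphs with two colors}
Here a single Dehn twist has a quasi-geodesic orbit, and its centralizer is too large for the graph to be hyperbolic. We use the following standard consequence of the Morse lemma \cite[Theorem III.H.1.7]{BH} and the slimness of quadrilaterals. In a $\delta$-hyperbolic graph, two bi-infinite $(K,K')$-quasi-geodesics at finite Hausdorff distance are at Hausdorff distance at most $r$, where $r$ depends only on $\delta$, $K$ and $K'$.

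\begin{proposition}\label{prop:nothyp}
If $n=2$ and $\Sigma$ is not the once-punctured Cantor tree, then $\calG(\Sigma)$ is not hyperbolic.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:separate} to $E_1$ and $E_2$. In the exceptional case, $\Sigma$ is planar, its ends are $E_1\cup E_2$, and one of these sets is a point. The other is then infinite, hence a Cantor set, and $\Sigma$ is the excluded surface. So some curve $c$ separates $E_1$ from $E_2$. Let $Y$ be an infinite-type component of $\Sigma\ssm c$, and let $H$ be as in Section~\ref{sec:twists}. Fix a vertex $\alpha$, and put $X=\{T_c^k\alpha:k\in\ZZ\}$.

The set $X$ is small in $Y$. Indeed, take two curves $b,b'$ of $Y$ which cross. Since $T_c$ fixes $b'$, all members of $X$ meet $b'$ the same finite number of times. On the other hand, arcs with lifts converging to a lift of $b$ meet $b'$ arbitrarily many times. So $b\notin\Lambda(X)$.

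Suppose that $\calG(\Sigma)$ is hyperbolic. Every vertex crosses $c$, so Lemma~\ref{lem:twist}(1) shows that $w_c$ changes by at most the length $\ell$ of $c$ along an edge. With Lemma~\ref{lem:twist}(2), this gives
\[
|k|-2-2w_c(\alpha)/\ell\ \le\ d(\alpha,T_c^k\alpha)\ \le\ |k|\,d(\alpha,T_c\alpha).
\]
Hence $k\mapsto T_c^k\alpha$ is a quasi-geodesic. Its image under any $h\in H$ is a quasi-geodesic with the same constants. Since $h$ commutes with $T_c$, we have $d(T_c^k\alpha,hT_c^k\alpha)=d(\alpha,h\alpha)$ for all $k$. Therefore $hX\subset N_r(X)$, with $r$ independent of $h$. In particular $H\alpha\subset N_r(X)$, which contradicts Proposition~\ref{prop:small}.
\end{proof}

\subsection{Grand arc graphs with at least three colors}\label{sub:hyp}
We use the criterion of Masur--Schleimer \cite{MS}, in the form given by Bowditch.

\begin{lemma}[Guessing geodesics, {\cite[Proposition 3.1]{Bow}}]\label{lem:guess}
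For every $M$ there is a $\delta$ with the following property. Suppose that each pair of vertices $u,v$ of a connected graph $G$ is assigned a connected subgraph $P(u,v)$ containing $u$ and $v$, so that:
\begin{itemize}
\item[(1)] $P(u,v)$ lies in the $M$-neighborhood of $P(u,z)\cup P(z,v)$ for every vertex $z$;
\item[(2)] $P(u,v)$ has diameter at most $M$ in $G$ whenever $d(u,v)\le1$.
\end{itemize}
Then $G$ is $\delta$-hyperbolic.
\end{lemma}

Both hypotheses will follow from one surgery.

\begin{lemma}\label{lem:slim}
Suppose that $n\ge3$. Let $\alpha,\beta$ be vertices, and let $C$ be a grand arc or a union of two disjoint grand arcs. Every vertex of $P(\alpha,\beta)$ is within distance $1$ of $P(\alpha,C)\cup P(C,\beta)$.
\end{lemma}

\begin{proof}
Let $x$ be an oriented grand arc whose points on $\alpha$ precede its points on $\beta$. By Lemma~\ref{lem:aux}, there is a grand arc $\gamma$ which misses $C$ and starts at a color not used by $x$. If $\gamma$ misses $x$, we are done, since $\gamma\in P(\alpha,C)$.

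Otherwise, let $p$ be the first point of $\gamma$ on $x$. Either $x_{\ge p}$ misses $\alpha$, or $x_{\le p}$ misses $\beta$. Join such a tail to $\gamma_{\le p}$ to obtain a grand arc $y$. Remark~\ref{rem:push} gives $d(x,y)\le1$. One of the two tails of $y$ at $p$ misses $C$, and the other misses $\alpha$ or $\beta$. Accordingly, $y$ belongs to $P(\alpha,C)$ or to $P(C,\beta)$.
\end{proof}

\begin{proposition}\label{prop:hyp}
There is a universal $\delta$ such that $\calG(\Sigma)$ is $\delta$-hyperbolic whenever $n\ge3$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:guess} with $M=6$. The subgraphs $P(\alpha,\beta)$ contain $\alpha$ and $\beta$, and are connected by Proposition~\ref{prop:conn}. Condition (1) is Lemma~\ref{lem:slim} with $C$ a third vertex.

For condition (2), suppose that $d(\alpha,\beta)\le1$. The geodesics $\alpha$ and $\beta$ are equal or disjoint, so we may take $C=\alpha\cup\beta$ in Lemma~\ref{lem:slim}. An arc between $\alpha$ and $C$ misses $\alpha$, because no point comes strictly before itself. Likewise, an arc between $C$ and $\beta$ misses $\beta$. Hence every vertex of $P(\alpha,\beta)$ lies in $N_2(\{\alpha,\beta\})$, and (2) follows.
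\end{proof}

We can now assemble the three cases.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n\le1$, there are no grand arcs and $\calG(\Sigma)$ is empty. If $n=2$, it is not hyperbolic, by Proposition~\ref{prop:nothyp}. If $n\ge3$, it is nonempty and of infinite diameter by Corollary~\ref{cor:diam}, connected by Proposition~\ref{prop:conn}, and $\delta$-hyperbolic for a universal $\delta$ by Proposition~\ref{prop:hyp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABV} C.~Abbott, A.~Bar-Natan and A.~Vadnere, \emph{Gromov boundary of the grand arc graph}, with an appendix by L.~Chen, arXiv:2607.00957.

\bibitem{APF} J.~Aramayona, R.~de Pool and A.~Fern\'andez, \emph{Matching arc complexes: connectedness and hyperbolicity}, arXiv:2108.05811.

\bibitem{BV} A.~Bar-Natan and Y.~Verberne, \emph{The grand arc graph}, arXiv:2110.14761.

\bibitem{Bav} J.~Bavard, \emph{Hyperbolicit\'e du graphe des rayons et quasi-morphismes sur un gros groupe modulaire}, Geom. Topol. 20 (2016), 491--535.

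\bibitem{BW} J.~Bavard and A.~Walker, \emph{Two simultaneous actions of big mapping class groups}, Trans. Amer. Math. Soc. 376 (2023). Numbering as in arXiv:1806.10272.

\bibitem{Bow} B.~H.~Bowditch, \emph{Uniform hyperbolicity of the curve graphs}, Pacific J. Math. 269 (2014), 269--280.

\bibitem{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CC} J.~Cantwell and L.~Conlon, \emph{Hyperbolic geometry and homotopic homeomorphisms of surfaces}, Geom. Dedicata 177 (2015). Numbering as in arXiv:1305.1379.

\bibitem{FGM} F.~Fanoni, T.~Ghaswala and A.~McLeay, \emph{Homeomorphic subsurfaces and the omnipresent arcs}, Ann. H. Lebesgue 4 (2021), 1565--1593.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Hat} A.~Hatcher, \emph{On triangulations of surfaces}, Topology Appl. 40 (1991), 189--194.

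\bibitem{HPW} S.~Hensel, P.~Przytycki and R.~C.~H.~Webb, \emph{1-slim triangles and uniform hyperbolicity for arc graphs and curve graphs}, J. Eur. Math. Soc. 17 (2015), 755--762.

\bibitem{Kop} M.~C.~Kopreski, \emph{Prescribed arc graphs}, arXiv:2305.05316.

\bibitem{MR} K.~Mann and K.~Rafi, \emph{Large-scale geometry of big mapping class groups}, Geom. Topol. 27 (2023), 2237--2296.

\bibitem{MM1} H.~A.~Masur and Y.~N.~Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999), 103--149.

\bibitem{MM2} H.~A.~Masur and Y.~N.~Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. 10 (2000), 902--974.

\bibitem{MS} H.~Masur and S.~Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math. Soc. 26 (2013), 1--62.

\bibitem{R} I.~Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. 106 (1963), 259--269.

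\end{thebibliography}

\end{document}
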